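\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathsf E}

\title{Families with small double-sided shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kruskal--Katona theorem gives the smallest lower shadow of a family of $m$ $k$-element subsets of $[n]=\{1,\ldots,n\}$. Passing to complements, it also gives the smallest upper shadow.

We consider the minimum $\sigma(n,k,m)$ of the sum of the sizes of the two shadows. Bashov showed that this problem has no nested sequence of solutions, and even the asymptotic behaviour of the minimum has remained open. We determine $\sigma(n,k,m)$ up to a factor $1+o(1)$ as $n\to\infty$, for all $k$ and $m$.
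\end{abstract}
MSc classification: 05D05

\section{Introduction}

For a family $\F\subset\binom{[n]}k$, the \textit{lower shadow} $\partial^-\F$ consists of the $(k-1)$-sets contained in a member of $\F$. The \textit{upper shadow} $\partial^+\F$ consists of the $(k+1)$-subsets of $[n]$ containing a member of $\F$. The basic result on shadows is the following.

\begin{thm}[Kruskal \cite{Kr}, Katona \cite{Ka}]
Among the families of $m$ sets from $\binom{[n]}k$, the first $m$ sets in the colexicographic order have the smallest lower shadow, and the first $m$ sets in the lexicographic order have the smallest upper shadow.
\end{thm}

The two orders are different, and a family that is good for one shadow may be very bad for the other. The union of the two shadows is called the \textit{double-sided shadow}. It is the neighbourhood of $\F$ in the hypercube. Put
$$\sigma(\F)=|\partial^-\F|+|\partial^+\F|,\qquad \sigma(n,k,m)=\min\Big\{\sigma(\F):\ \F\subset\binom{[n]}k,\ |\F|=m\Big\}.$$
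This function was studied by Bashov \cite{B1,B2}. He found optimal families in some special cases and showed that no order solves the problem.

\begin{thm}[Bashov \cite{B2}]
For $3\le k\le n-3$ there is no linear order on $\binom{[n]}k$ all of whose initial segments minimize $\sigma$.
\end{thm}

The problem of determining $\sigma(n,k,m)$ for all $n,k,m$, or at least its asymptotic behaviour, is stated as Question 6.6 in \cite{Q}. A related problem is to minimize the neighbourhood of $\F$ inside $\binom{[n]}k$. For that problem Bollob\'as and Leader \cite{BL} proposed the families defined by the size of the intersection with a fixed set; see \cite{CEK} for an approximate result. Families of this kind also appear in our constructions.

In this paper we answer the asymptotic question. By complementation we may assume that $1\le k\le n/2$, and we put $N=n-k$. All limits are taken as $n\to\infty$, with $k$ and $m$ depending on $n$.

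Let $g(t)=(1+t)\ln(1+t)-t\ln t$. For $u>k/N$ and $v>N/k$, let $x,y>0$ be the solution of
\begin{equation}\label{eqcorner}
ux+y=k,\qquad x+vy=N.
\end{equation}
Define
$$H(u,v)=xg(u)+yg(v),\qquad \rho(h)=\inf\{u+v:\ H(u,v)\le h\}.$$
Note that $\rho$ is non-increasing and $\rho\ge 2$.

\begin{thm}\label{thmlarge}
If $\ln m/\ln n\to\infty$, then $\sigma(n,k,m)=(1+o(1))\,m\,\rho(\ln m)$.
\end{thm}

The near-optimal families here are unions of permuted copies of one family. Its members have density about $u/(1+u)$ on one part of $[n]$ and about $1/(1+v)$ on the rest.

For polynomially large $m$ the answer has a different form. Suppose that $k/n\to\alpha\in[0,1/2]$ and put $\beta=1-\alpha$. For non-negative integers $x,y,j$ put
$$r(x,y)=\frac{\alpha}{x+1}+\frac{\beta}{y+1},\qquad r_j=\min_{x+y=j}r(x,y),\qquad w(x,y)=\frac{\alpha^x\beta^y}{x!\,y!},$$
where $0^0=1$. For $x\ge1$ and $s\in[0,1]$ let $\psi_x(s)=1-(1-s)^{1+1/x}$. For $x+y\ge1$ let $c_{x,y}(s)$ be the smaller of the numbers
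\begin{equation}\label{eqc}
\frac{\alpha\,\psi_x(s)}{x+1}+\frac{\beta s}{y+1},\qquad \frac{\alpha s}{x+1}+\frac{\beta\,\psi_y(s)}{y+1}.
\end{equation}
The first number is omitted if $x=0$, and the second if $y=0$. Finally, for $j\ge1$ put
\begin{equation}\label{eqf}
f_j(\theta)=\min\Big\{\sum_i w(x_i,y_i)\,c_{x_i,y_i}(s_i):\ \sum_i w(x_i,y_i)\,s_i=\theta\Big\}.
\end{equation}
The minimum is over finite lists of triples $(x_i,y_i,s_i)$ with $x_i+y_i=j$, $w(x_i,y_i)>0$ and $0<s_i\le1$. The functions $c_{x,y}$ are concave and vanish at $0$, so it suffices to take lists with at most one $s_i<1$. For each $\theta$ there are only finitely many such lists.

\begin{thm}\label{thmsmall}
Let $k/n\to\alpha$, and let $j$ be a fixed non-negative integer.

1. Suppose that $m/n^{j+1}\to0$, and that $j=0$ or $m/n^j\to\infty$. Then
$$\sigma(n,k,m)=(r_j+o(1))\,nm.$$

2. Suppose that $j\ge1$ and $m/n^j\to\theta\in(0,\infty)$. Then
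$$\sigma(n,k,m)=(f_j(\theta)+o(1))\,n^{j+1}.$$
\end{thm}

For example, if $k\sim n/2$ and $m\sim\theta n$, then $\sigma(n,k,m)\sim(3\lfloor2\theta\rfloor+4s-s^2)n^2/8$, where $s$ is the fractional part of $2\theta$.

Every sequence of parameters with $n\to\infty$ has a subsequence covered by Theorem \ref{thmlarge} or by Theorem \ref{thmsmall}. Thus the two theorems give the asymptotics in all ranges. We do not determine the exact value of $\sigma(n,k,m)$ or its lower order terms.

\section{Preliminaries}

The \textit{density} of a family is the proportion of its level that it occupies. The inclusion graph between two consecutive levels is biregular. Hence each shadow of a family has at least the density of the family. Averaging over the symmetric group now turns any small family into a large one with the same ratio of shadow to size.

\begin{lem}\label{lemcopy}
For every non-empty $\A\subset\binom{[n]}k$ and every $m\le\binom nk$ we have
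$$\sigma(n,k,m)\le (m+|\A|)\,\frac{\sigma(\A)}{|\A|}.$$
\end{lem}

\begin{proof}
Let $\F$ have density $\mu<1$, and add to it the image of $\A$ under a uniformly random permutation of $[n]$. The expected increase of $|\F|$ is $(1-\mu)|\A|$. The expected increase of $\sigma(\F)$ is at most $(1-\mu)\sigma(\A)$. A permutation that adds no new member increases neither quantity. So some permutation adds $t\ge1$ members and increases $\sigma$ by at most $t\sigma(\A)/|\A|$.

Start from the empty family and repeat this step until there are at least $m$ members. Then delete the surplus.
\end{proof}

The next inequality is responsible for the two expressions in (\ref{eqc}).

\begin{lem}\label{lemstrip}
Let $X,Y$ be finite sets and let $\Omega\subset X\times Y$ have density $s$. Let $\xi$ be the density of $\Omega$ in a uniformly random copy $X\times\{\cdot\}$ of $X$, and let $\eta$ be its density in a uniformly random copy of $Y$. Then for all $a,b\ge0$ and $x,y\ge1$
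$$a\,\E\psi_x(\xi)+b\,\E\psi_y(\eta)\ge\min\{a\psi_x(s)+bs,\ as+b\psi_y(s)\}.$$
\end{lem}

\begin{proof}
We may assume that $0<s<1$. For a random variable $\xi\in[0,1]$ let $\xi^*(t)=\Pr(\xi>t)$, regarded as a random variable with $t$ uniform in $[0,1]$. Then $\E\xi^*=\E\xi$, and $\xi^{**}$ has the same law as $\xi$.

If $X'\subset X$ has density $t$, then $\Omega\cap(X'\times Y)$ has density at most $\E\min\{\xi,t\}=\int_0^t\xi^*$ in $X\times Y$. Thus $\xi^*$ majorizes $\eta$. Since $\psi_y$ is concave, $\E\psi_y(\eta)\ge\E\psi_y(\xi^*)$. It remains to bound
$$\Phi=a\,\E\psi_x(\xi)+b\,\E\psi_y(\xi^*)$$
from below over the finitely supported laws of $\xi$ with mean $s$.

The function $\xi^*(t)$ depends linearly on the law of $\xi$, so $\Phi$ is a concave function of this law. By symmetry, $\Phi$ is also a concave function of the law of $\xi^*$. A finitely supported law with mean $s$ is a mixture of laws with mean $s$, each supported on at most two of its points. So we may assume that $\xi$ takes at most two values. Then $\xi^*$ takes at most one value other than $0$ and $1$. Applying the same argument to $\xi^*$, we are left with two cases.

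In the first case $\xi^*=q$ with probability $p$, and $\xi^*=0$ otherwise. Then $pq=s$ and
$$\Phi=s\Big(a\,\frac{\psi_x(p)}p+b\,\frac{\psi_y(q)}q\Big).$$
Here $\psi_x(p)/p=(1+1/x)\int_0^1(1-tp)^{1/x}\,dt$ is a concave function of $\ln p$, and similarly for the second term.

In the second case $\xi^*=1-q$ with probability $p$, and $\xi^*=1$ otherwise. Then $pq=1-s$ and
$$\Phi=a+b-(1-s)\big(ap^{1/x}+bq^{1/y}\big).$$

In both cases $pq$ is fixed and $\Phi$ is concave in $\ln p$. Its minimum is therefore attained at $p=1$ or at $q=1$, which gives the two expressions in the statement.
\end{proof}

We identify a set $A\in\binom{[n]}k$ with its word of $k$ ones and $N$ zeros. For $1\le i\le N$ let $K_i(A)$ be the number of ones before the $i$-th zero, and put $K_{N+1}(A)=k$. Write $B\succeq A$ if $K_i(B)\ge K_i(A)$ for all $i$. Equivalently, $|B\cap[t]|\ge|A\cap[t]|$ for all $t$. A family $\F$ is \textit{shifted} if $B\succeq A\in\F$ implies $B\in\F$.

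The \textit{mirror map} $A\mapsto A'=\{n+1-t:t\notin A\}$ preserves $\succeq$, exchanges $k$ with $N$, and exchanges the two shadows. We put $K'_i(A)=K_i(A')$. For $i\le k$ this is the number of zeros after the $i$-th one counted from the right.

The following lemma is known (cf.\ \cite{F,B2}). It does not require $k\le n/2$.

\begin{lem}\label{lemshift}
The minimum $\sigma(n,k,m)$ is attained on a shifted family. Every shifted family $\F$ satisfies
$$|\partial^-\F|=\sum_{A\in\F}K_1(A),\qquad |\partial^+\F|=\sum_{A\in\F}K'_1(A).$$
\end{lem}

\begin{proof}
The usual $(i,j)$-shifts do not increase the lower shadow \cite{F}. By complementation they do not increase the upper shadow either. This proves the first statement.

Let $\F$ be shifted. A $(k-1)$-set $C$ lies in $\partial^-\F$ if and only if $C\cup\{i\}\in\F$, where $i=\min([n]\setminus C)$. Hence $C\mapsto(C\cup\{i\},i)$ is a bijection from $\partial^-\F$ onto the pairs $(A,i)$ with $A\in\F$ and $1\le i\le K_1(A)$. The second formula follows by the mirror map.
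\end{proof}

We use two classical results. The first is due to Bollob\'as and Thomason \cite{BT}:
\begin{equation}\label{eqBT}
\text{if }1\le x<n\text{ and }\mathcal S\subset\tbinom{[n]}x\text{ has density }s,\text{ then }\partial^+\mathcal S\text{ has density at least }\psi_x(s).
\end{equation}
The second is the FKG inequality \cite{FKG}, in the following form. On a finite distributive lattice, the average of an increasing function over a non-empty up-set is at least its average over the whole lattice.

\section{Proof of Theorem \ref{thmlarge}}

Since $m\le n^k$, we have $k\to\infty$. The function $g$ is increasing and strictly concave, and $g(n)\le2\ln n$ for $n\ge4$. We use the standard estimates
\begin{equation}\label{eqbinom}
\frac{e^{pg(q/p)}}{p+q+1}\le\binom{p+q}p\le e^{pg(q/p)}\qquad(p\ge1,\ q\ge0).
\end{equation}

We first show that a small change of $u$ and $v$ reduces $H$ by a constant factor. This will absorb all polynomial losses.

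\begin{lem}\label{lemslow}
For every $\delta>0$ there is $c=c(\delta)\in(0,1)$ such that
$$H\big((1+\delta)u+\delta,\ (1+\delta)v\big)\le(1-c)H(u,v)$$
for all $n$, $k\le n/2$, $u>k/N$ and $v>N/k$. In particular, $\rho((1-c)h)\le(1+2\delta)\rho(h)$.
\end{lem}

\begin{proof}
We have $g(v)=vg(1/v)$. So, by (\ref{eqcorner}), $H(u,v)/N$ is the value at $k/N$ of the chord of $g$ over the interval $[1/v,u]$.

For $t>0$ put
$$I_t=\big[\min\{1,t/(1+\delta)\},\ \max\{\delta,(1+\delta)t\}\big].$$
Let $\kappa(t)$ be the value at $t$ of the chord of $g$ over $I_t$, divided by $g(t)$. The function $\kappa$ is continuous and smaller than $1$. We have $g(t)\sim t\ln(1/t)$ as $t\to0$ and $g(t)\sim\ln t$ as $t\to\infty$, so $\kappa$ tends to $1/(1+\delta)$ at both ends. Hence $\kappa\le1-c$ for some $c=c(\delta)\in(0,1)$.

Since $v>1$, the new interval $[1/((1+\delta)v),\,(1+\delta)u+\delta]$ contains both $I_{1/v}$ and $I_u$. Enlarging an interval lowers the chord. Thus the new chord is at most $1-c$ times the old one at the points $1/v$ and $u$, and therefore also at $k/N$.

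The last statement follows because $u+v\ge1$.
\end{proof}

\subsection*{The upper bound}

Fix $\delta\in(0,1)$ and put $q=\lceil1/\delta\rceil$. By Lemma \ref{lemslow}, there are $u\ge(1+\delta)k/N$ and $v\ge(1+\delta)N/k$ with
$$H(u,v)\le(1-c)\ln m,\qquad u+v\le(1+3\delta)\rho(\ln m).$$
Let $x,y$ be given by (\ref{eqcorner}). Then $1-y/k\ge(1+\delta)x/N$ and $1-x/N\ge(1+\delta)y/k$. Adding these inequalities gives $x/N+y/k\le2/(2+\delta)$.

Put $x_i=\lceil x\rceil+i$ and $y_i=\lceil y\rceil+i$ for $0\le i<q$. For large $n$ we have
\begin{equation}\label{eqdiag}
\frac{x_i+1}N+\frac{y_i+1}k\le1.
\end{equation}

Let $a=k+x_0-y_0$. Denote by $\mathcal O(p,p')$ the family of all subsets of $[n]$ that miss exactly $p$ elements of $[a]$ and contain exactly $p'$ elements outside $[a]$. These families are the orbits of the stabilizer of $[a]$. Put $t_i=|\mathcal O(x_i,y_i)|$ and
$$\A=\bigcup_{i<q}\mathcal O(x_i,y_i)\subset\binom{[n]}k.$$
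By (\ref{eqdiag}),
$$\frac{t_{i+1}}{t_i}=\frac{(k-y_i)(N-x_i)}{(x_i+1)(y_i+1)}\ge1,$$
so $t_0\le|\A|/q$.

The lower shadow of $\A$ is contained in the union of the orbits $\mathcal O(x_i+1,y_i)$ and the orbit $\mathcal O(x_0,y_0-1)$. Their sizes are
$$t_i\,\frac{k-y_i}{x_i+1}\le ut_i\qquad\text{and}\qquad t_0\,\frac{y_0}{N-x_0+1}\le t_0\,\frac kN\le ut_0,$$
where we used (\ref{eqcorner}) and (\ref{eqdiag}). In the same way, the upper shadow is contained in the orbits $\mathcal O(x_i,y_i+1)$ and $\mathcal O(x_0-1,y_0)$, of sizes at most $vt_i$ and $vt_0$. Therefore
$$\sigma(\A)\le(1+\delta)(u+v)|\A|.$$

It remains to check that $\A$ is small. We have $(k-y_i)/x_i\le\min\{u,n\}$ and $x_i\le x+q$, so (\ref{eqbinom}) gives $\binom a{x_i}\le e^{xg(u)}n^{2q}$. Likewise, $\binom{n-a}{y_i}\le e^{yg(v)}n^{2q}$. Hence $|\A|\le qn^{4q}m^{1-c}=o(m)$.

Lemma \ref{lemcopy} now gives
$$\sigma(n,k,m)\le(1+o(1))(1+\delta)(1+3\delta)\,m\,\rho(\ln m).$$
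Since $\delta$ is arbitrary, the upper bound follows.

\subsection*{The lower bound}

Fix $\varepsilon\in(0,1/4)$, put $\ell=\lceil2\varepsilon^{-4}\rceil$, and let $n$ be so large that $k>\ell$. Let $\F$ be a shifted family of size $m$. For $A\in\F$ define
$$U(A)=\max_{\ell\le i\le N+1}\frac{K_i(A)}i,\qquad V(A)=\max_{\ell\le i\le k+1}\frac{K'_i(A)}i.$$
We show that the two shadows are controlled by the averages of $U$ and $V$, and that $U+V$ is large on every member of $\F$. Probabilities and expectations refer to a uniformly random $A\in\F$.

\begin{lem}\label{lemmax}
We have $\E K_1\ge(1-\varepsilon)^2(\E U-\varepsilon)$ and $\E K'_1\ge(1-\varepsilon)^2(\E V-\varepsilon)$.
\end{lem}

\begin{proof}
The argument does not use $k\le N$, so by the mirror map it suffices to prove the first inequality.

Condition on the values of $K_i,\ldots,K_{N+1}$. Since $\F$ is shifted, $(K_1,\ldots,K_{i-1})$ is then uniform on an up-set of the distributive lattice of all integer sequences $0\le K_1\le\ldots\le K_{i-1}\le K_i$. The elements of this lattice correspond to the ways of writing $K_i$ as an ordered sum of $i$ non-negative integers. For $i=\ell$, the FKG inequality gives
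\begin{equation}\label{eqfirst}
\E K_1\ge\E K_\ell/\ell.
\end{equation}

Now let $i\ge\ell$ and put $z=K_i/i$. On the whole lattice, $K_\ell$ has the beta-binomial distribution with mean $\ell z$ and variance
$$\ell z\Big(1-\frac\ell i\Big)\frac{i+K_i}{i+1}\le\ell z(1+z).$$
If $z\ge\varepsilon$, then by Chebyshev's inequality the proportion of the lattice with $K_\ell<(1-\varepsilon)\ell z$ is at most $2/(\varepsilon^3\ell)\le\varepsilon$. By the FKG inequality, the same bound holds for our up-set.

Fix $t\ge\varepsilon$. On the event $U\ge t$, let $\tau$ be the largest $i\ge\ell$ with $K_i\ge ti$. The event $\tau=i$ is determined by $K_i,\ldots,K_{N+1}$. Summing the previous estimate over these disjoint events, we get
$$\Pr\big(K_\ell/\ell\ge(1-\varepsilon)t\big)\ge(1-\varepsilon)\Pr(U\ge t).$$
Integrate over $t\ge\varepsilon$ and apply (\ref{eqfirst}).
\end{proof}

\begin{lem}\label{lemcount}
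For every $A\in\F$ we have $(1+\varepsilon)(U(A)+V(A))\ge\rho\big(\ln m+(4\ell+10)\ln n\big)$.
\end{lem}

\begin{proof}
Put $u=(1+\varepsilon)U(A)$ and $v=(1+\varepsilon)V(A)$. Since $U(A)\ge k/(N+1)$ and $V(A)\ge N/(k+1)$, we have $k/N<u\le n$ and $N/k<v\le n$. Moreover, for all $i$,
\begin{equation}\label{eqtent}
K_i(A)\le\lfloor u\ell\rfloor+ui,\qquad K'_i(A)\le\lfloor v\ell\rfloor+vi.
\end{equation}
We construct at least $e^{H(u,v)}n^{-4\ell-10}$ sets $B\succeq A$. They all belong to $\F$, so this proves the lemma.

Let $x,y$ be given by (\ref{eqcorner}), and put
$$\bar x=\max\{\lfloor x\rfloor-\ell,0\},\qquad \bar y=\max\{\lfloor y\rfloor-\ell,0\}.$$
The word $B$ consists of two blocks. The left block has $\bar x$ zeros and $k-\bar y$ ones. The right block has $\bar y$ ones and $N-\bar x$ zeros. We require that
\begin{equation}\label{eqblocks}
K_i(B)\ge K_i(A)\ \text{ for }i\le\bar x,\qquad K'_i(B)\ge K'_i(A)\ \text{ for }i\le\bar y.
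\end{equation}

These conditions imply $B\succeq A$. Indeed, suppose that $p=K_i(A)>K_i(B)$ for some $i>\bar x$. Then $p>k-\bar y$. The $p$-th one precedes the $i$-th zero in $A$ and follows it in $B$. So $K'_{k-p+1}(B)<K'_{k-p+1}(A)$, contrary to (\ref{eqblocks}).

The first condition in (\ref{eqblocks}) involves only the left block. We claim that at least $e^{xg(u)}n^{-2\ell-5}$ left blocks satisfy it. If $\bar x=0$, then $x<\ell+1$, and this number is less than $1$. Suppose that $\bar x\ge1$, and put
$$M=k-\bar y-\lfloor u\ell\rfloor\ge u(x-\ell)\ge u\bar x.$$
Take non-negative integers $\gamma_1,\ldots,\gamma_{\bar x}$ with sum $M$ such that $\gamma_1+\ldots+\gamma_i\ge iM/\bar x$ for all $i$. Begin the block with $\lfloor u\ell\rfloor$ ones. Then, for $i=1,\ldots,\bar x$, append $\gamma_i$ ones and a zero. By (\ref{eqtent}), this block satisfies the condition.

Every sequence with sum $M$ has a cyclic shift with the required partial sums: start after a point where $\gamma_1+\ldots+\gamma_i-iM/\bar x$ is smallest. (This is the cycle lemma argument of \cite{DM}.) By (\ref{eqbinom}), the number of our blocks is therefore at least
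$$\frac1{\bar x}\binom{M+\bar x-1}{\bar x-1}=\frac1{M+\bar x}\binom{M+\bar x}{\bar x}\ge\frac{e^{\bar xg(u)}}{n(n+1)}\ge e^{xg(u)}n^{-2\ell-5}.$$

By the mirror argument, at least $e^{yg(v)}n^{-2\ell-5}$ right blocks satisfy the second condition in (\ref{eqblocks}). The two blocks can be chosen independently.
\end{proof}

Since $\ln n=o(\ln m)$, Lemma \ref{lemslow} gives
$$\rho\big(\ln m+(4\ell+10)\ln n\big)\ge(1-o(1))\rho(\ln m).$$
Combining Lemmas \ref{lemshift}, \ref{lemmax} and \ref{lemcount}, we obtain
$$\frac{\sigma(\F)}m=\E K_1+\E K'_1\ge(1-\varepsilon)^2\Big(\frac{1-o(1)}{1+\varepsilon}\,\rho(\ln m)-2\varepsilon\Big).$$
As $\rho\ge2$ and $\varepsilon$ is arbitrary, Theorem \ref{thmlarge} follows.

\section{Proof of Theorem \ref{thmsmall}}

The numbers $r_j$ decrease with $j$. Each of them is attained at a pair $(x,y)$ with $w(x,y)>0$; for $\alpha=0$ this is the pair $(0,j)$.

It is clear from (\ref{eqf}) that $f_j$ is non-decreasing and subadditive. The inequality $\psi_{y+1}(s)\le s(y+2)/(y+1)$ gives $c_{x,y+1}(s)\le r(x,y)s$. Hence
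\begin{equation}\label{eqfill}
f_j(\theta)\le r_{j-1}\theta.
\end{equation}
In particular, $f_j$ is continuous.

\subsection*{The upper bound}

Let $x+y=j$ and $w(x,y)>0$. We have $y\le k$ for large $n$, since $m\le\binom nk$. Put $a=k+x-y$, and let $\mathcal O(x,y)\subset\binom{[n]}k$ be the orbit defined in the previous section. Its size is $(w(x,y)+o(1))n^j$.

For any $\A\subset\mathcal O(x,y)$, deleting an element outside $[a]$ or adding an element of $[a]$ produces at most $j|\A|$ sets. So, up to $O(|\A|)$, we only need to count the shadow sets in $\mathcal O(x+1,y)$ and $\mathcal O(x,y+1)$. In particular,
$$\sigma(\mathcal O(x,y))\le(r(x,y)+o(1))\,n\,|\mathcal O(x,y)|.$$
For $j\ge1$, Lemma \ref{lemcopy} now gives the upper bound in part 1. For $j=0$ that bound is trivial, as $r_0=1$.

For part 2, let $x\ge1$ and $s\in(0,1]$, and define $t$ by $1-(1-t)^x=s$. Let $\A$ consist of the members of $\mathcal O(x,y)$ that miss at least one of the first $\lfloor ta\rfloor$ elements. Then $\A$ has density $s+o(1)$ in $\mathcal O(x,y)$. Its lower shadow has density at most $1-(1-t)^{x+1}+o(1)=\psi_x(s)+o(1)$ in $\mathcal O(x+1,y)$. Its upper shadow has density $s+o(1)$ in $\mathcal O(x,y+1)$. This realizes the first expression in (\ref{eqc}).

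For $y\ge1$, the second expression is realized in the same way by the members that meet a fixed subset of $[n]\setminus[a]$. So for each admissible triple $(x,y,s)$ there is a family $\A$ with
$$|\A|=(w(x,y)s+o(1))n^j,\qquad\sigma(\A)\le(w(x,y)c_{x,y}(s)+o(1))n^{j+1}.$$

Take these families for an optimal list in (\ref{eqf}) with at most one $s_i<1$. If $k>j$, apply independent random permutations to them. Since $n^j=o\big(\binom nk\big)$, their pairwise intersections have expected size $o(n^j)$. If $k=j$, then $\alpha=0$ and $\theta\le1/j!=w(0,j)$, so the list has only one entry.

In both cases we get a family of size $(\theta+o(1))n^j$ with $\sigma\le(f_j(\theta)+o(1))n^{j+1}$. Adding or deleting $o(n^j)$ sets makes its size equal to $m$ and increases $\sigma$ by $o(n^{j+1})$.

\subsection*{The lower bound}

Let $\F$ be shifted and $|\F|=m=o(n^{j+1})$. Fix a small $\varepsilon>0$. Let $Q$ consist of the last $\lfloor N-\varepsilon n\rfloor$ elements of $[n]$. Let $P$ consist of the first $\lfloor k-\varepsilon n\rfloor$ elements if $\alpha>0$, and put $P=\emptyset$ if $\alpha=0$. The \textit{type} of $A$ is the pair $(|P\setminus A|,|Q\cap A|)$.

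We claim that, for large $n$, every $A\in\F$ has type $(x,y)$ with $x+y\le j$. Otherwise choose $x'\le x$ and $y'\le y$ with $x'+y'=j+1$, and put $a=k+x'-y'$. Consider the $k$-sets $B$ obtained from $[a]$ by deleting $x'$ elements outside $P$ and adding $y'$ new elements outside $Q$. There are $\Omega(n^{j+1})$ of them.

For $t\le a$, such a set $B$ has at most as many zeros in $[t]$ as $A$. For $t\ge a$, it has at most as many ones outside $[t]$ as $A$. So $B\succeq A$ and $B\in\F$. This contradicts $m=o(n^{j+1})$ and proves the claim.

Split $\F$ into classes according to the type and to the intersection with $[n]\setminus(P\cup Q)$. A class $\C$ of type $(x,y)$ may be regarded as a subset of $\binom Px\times\binom Qy$, by recording $P\setminus A$ and $Q\cap A$. Put
$$T=\binom{|P|}x\binom{|Q|}y,\qquad s=|\C|/T,\qquad S(\C)=\sum_{A\in\C}\big(K_1(A)+K'_1(A)\big).$$
By Lemma \ref{lemshift}, $\sigma(\F)$ is the sum of $S(\C)$ over all classes. Let $\xi,\eta$ be the densities of the sections of $\C$, as in Lemma \ref{lemstrip}.

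Fix $Q\cap A$. The corresponding sets $A\cap P$ form a shifted family on $P$. By Lemma \ref{lemshift}, the sum of $K_1(A)$ over this section is at least the size of the lower shadow of that family. Applying (\ref{eqBT}) to the complements in $P$, we see that this size is at least $\binom{|P|}{x+1}\psi_x(\xi)$. This also holds for $x=0$ if we put $\psi_0(\xi)=\xi$. The mirror argument applies to $Q$. Hence
$$S(\C)\ge T\Big(\frac{|P|-x}{x+1}\,\E\psi_x(\xi)+\frac{|Q|-y}{y+1}\,\E\psi_y(\eta)\Big).$$

Given $\delta>0$, take $\varepsilon$ small enough and $n$ large enough. Then $T$ lies between $(1-\delta)w(x,y)n^{x+y}$ and $(1+\delta)w(x,y)n^{x+y}$, and
\begin{equation}\label{eqclass}
S(\C)\ge(1-\delta)\,nT\Big(\frac{\alpha}{x+1}\,\E\psi_x(\xi)+\frac{\beta}{y+1}\,\E\psi_y(\eta)\Big).
\end{equation}
Since $\psi_x(\xi)\ge\xi$ and $\psi_y(\eta)\ge\eta$, we get
\begin{equation}\label{eqlin}
S(\C)\ge(1-\delta)\,r_{x+y}\,n|\C|.
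\end{equation}
Summing over the classes and letting $\delta\to0$ proves the lower bound in part 1.

For part 2, we claim that every class satisfies
\begin{equation}\label{eqfinal}
S(\C)\ge(1-\delta)^2n^{j+1}f_j\Big(\frac{|\C|}{(1+\delta)n^j}\Big).
\end{equation}
If $x+y<j$, this follows from (\ref{eqlin}) and (\ref{eqfill}).

Let $x+y=j$. The bracket in (\ref{eqclass}) is at least $c_{x,y}(s)$. For $x,y\ge1$ this is Lemma \ref{lemstrip}. For $x=0$ it is an equality, because $\eta=s$ identically, and the case $y=0$ is symmetric. Now (\ref{eqfinal}) follows from
$$w(x,y)c_{x,y}(s)\ge f_j(w(x,y)s),\qquad w(x,y)s\ge\frac{|\C|}{(1+\delta)n^j}.$$

Summing (\ref{eqfinal}) over the classes and using the subadditivity of $f_j$, we obtain
$$\sigma(\F)\ge(1-\delta)^2n^{j+1}f_j\Big(\frac m{(1+\delta)n^j}\Big).$$
Since $f_j$ is continuous and $\delta$ is arbitrary, Theorem \ref{thmsmall} is proved.

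\end{document}
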